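\documentclass{amsart}

\usepackage{amssymb,amsmath,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Gusev--Volkov theorem]{Semiring identities of finite inverse semigroups: a short proof of the Gusev--Volkov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Gusev and Volkov's sufficient condition for an additively idempotent semiring to have no finite identity basis. The argument consists in repeatedly decoding one block code. It also reproves that the six-element Brandt semiring is inherently nonfinitely based, so the applications to rook monoids and combinatorial inverse semigroups require no structure theory.
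\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
By an \emph{ai-semiring} (additively idempotent semiring) we mean a set with a semilattice operation $+$ and an associative multiplication that distributes over $+$ on both sides. An \emph{identity basis} of an algebra is a set of its identities from which all the others follow.

The $t\times t$ zero-one matrices having no two 1s in the same row or column form an ai-semiring, the \emph{rook semiring} $\mathcal R_t$. Its multiplication is the matrix product, and its \emph{addition is the entrywise product}. The \emph{Brandt semiring} $\B$ is the subsemiring of $\mathcal R_2$ on the set
\[
B_2^1=\{0,\ I,\ E_{11},\ E_{12},\ E_{21},\ E_{22}\},
\]
where $I$ is the identity matrix and the $E_{ij}$ are the matrix units. Multiplicatively, $\mathcal R_t$ and $\B$ are inverse semigroups, and their addition is the infimum $+_{\mathrm{nat}}$ in the natural partial order.

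Volkov~\cite{Vol21} and Jackson, Ren, and Zhao~\cite{JRZ} showed that $\B$ has no finite identity basis, and the latter authors asked what happens for other finite inverse semigroups equipped with $+_{\mathrm{nat}}$. Gusev and Volkov~\cite{GV} settled the rook semirings and almost all combinatorial inverse semigroups by means of a general condition, stated below as Theorem~\ref{thm:main}. Their proof of this condition imports a result of Ka\v{d}ourek~\cite[Corollary~3.2]{Kad03}, which in turn depends on his membership criterion~\cite{Kad91} for the inverse semigroup variety of $B_2^1$. The applications further need an analysis of principal series and a theorem on nilpotent subgroups~\cite[Theorem~6.1]{JRZ}.

There are now other routes to the applications. Ren, Yue, and Zhou~\cite{RYZa,RYZb} proved that $\B$ is \emph{inherently nonfinitely based}, that is, lies in no finitely based locally finite variety; see also~\cite{SY}. They combine a prefix-code reduction with the minimality of Zimin words for $\B$ and with a combinatorial theorem of Sapir~\cite{Sap87}, quoted in the form of~\cite[Proposition~2.5]{ADV}. Wang, Yin, and Wang~\cite{WYW} and Yue and Shao~\cite{YS} proved that a finite ai-semiring has no finite identity basis once its variety contains the subsemiring $\{0,I,E_{12}\}$ of $\B$; the proof in~\cite{WYW} uses semilinear sets and a probabilistic construction. These results assume local finiteness or finiteness, while Theorem~\ref{thm:main} assumes neither (see Remark~\ref{rm:infinite}).

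The purpose of this note is to prove Theorem~\ref{thm:main} and its applications by one elementary argument that uses none of the results just listed.

\subsection{Overview of main results}
For $n\ge2$ and $m\ge1$, put
\[
\mathbf v_{n,m}^{(1)}(x_1,\dots,x_{2n}):=x_1x_2\cdots x_{2n}\,\bigl(x_nx_{n-1}\cdots x_1\cdot x_{n+1}x_{n+2}\cdots x_{2n}\bigr)^{2m-1}.
\]
For $h>1$, put $\mathbf v_{n,m}^{(h)}:=\mathbf v_{n,m}^{(1)}(\mathbf v_1,\dots,\mathbf v_{2n})$, where $\mathbf v_1,\dots,\mathbf v_{2n}$ are copies of $\mathbf v_{n,m}^{(h-1)}$ written in pairwise disjoint sets of variables.

\begin{theorem}[{\cite[Theorem~4.2]{GV}}]
\label{thm:main}
Suppose that the variety generated by an ai-semiring $\mathcal S$ contains $\B$, and that there are $m,h\ge1$ such that $\mathcal S$ satisfies
\begin{equation}
\label{eq:id}
\mathbf v_{n,m}^{(h)}\approx\bigl(\mathbf v_{n,m}^{(h)}\bigr)^2
\end{equation}
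for every $n\ge2$. Then $\mathcal S$ has no identity basis in a bounded number of variables, and hence no finite one.
\end{theorem}

The same construction gives the theorem of Ren, Yue, and Zhou.

\begin{theorem}[\cite{RYZa,RYZb}]
\label{thm:infb}
A locally finite variety containing $\B$ has no finite identity basis. In particular, this holds for the variety generated by a finite ai-semiring whenever that variety contains $\B$.
\end{theorem}

This contains \cite[Theorem~4.3]{GV} and leads directly to the two applications.

\begin{corollary}[{\cite[Theorems~1.2 and~1.3]{GV}}]
\label{cor:appl}
\emph{(1)} Let $S$ be a finite inverse semigroup with only trivial subgroups. If $B_2^1$ lies in the inverse semigroup variety generated by $S$, then $(S,+_{\mathrm{nat}},\cdot)$ has no finite identity basis.

\emph{(2)} Among the rook semirings $\mathcal R_t$, $t\ge1$, exactly one has a finite identity basis, namely $\mathcal R_1$.
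\end{corollary}

In Sect.~\ref{sec:words} we define a block code with a decoding map $\delta$, and let $L_h$ consist of the words that $h$ rounds of decoding turn into one fixed letter. This language contains a value of $\mathbf v_{n,m}^{(h)}$ but not the square of that value. In Sect.~\ref{sec:semirings} we show that an identity of $\B$ with few variables cannot lead out of $L_h$. The reason is that decoding turns an application of such an identity into another application of the same identity. The results are deduced in Sect.~\ref{sec:proofs}.

Several ingredients are borrowed. The substitution $\gamma$ below is Sapir's~\cite{Sap87} and is also used in~\cite{RYZa,RYZb}. The device of decoding at two adjacent positions that no variable separates comes from Sapir's argument as well. Setting a word against its reversal to study $B_2^1$ goes back to Perkins~\cite{Per69}, and syntactic semirings are due to Pol\'ak~\cite{Pol01}. What appears to be new is to add partly reversed blocks to Sapir's code and to work with full preimages under decoding, rather than with the factors of the iterates of $\gamma$. Lemma~\ref{lem:K} then takes the place of both Ka\v{d}ourek's criterion and the theory of Zimin words.

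\section{The words $w_h$ and the languages $L_h$}
\label{sec:words}

Throughout Sects.~\ref{sec:words} and~\ref{sec:semirings}, we fix $m\ge1$ and an \emph{even} number $n\ge2$. Our alphabet is the square array
\[
X:=\{c_{a,i}\mid 1\le a,i\le 2n\}.
\]
The letter $c_{a,i}$ lies in \emph{row} $a$ and \emph{column} $i$, and $X_i$ denotes the set of letters in column $i$. We write $X^*$ for the free monoid over $X$ and $1$ for the empty word. To each letter we attach a \emph{straight block} and a \emph{twisted block}:
\begin{align*}
\gamma(c_{a,b})&:=c_{a,1}\,c_{b,2}\cdots c_{a,n-1}\,c_{b,n}\cdot c_{a,n+1}\,c_{b,n+2}\cdots c_{a,2n-1}\,c_{b,2n},\\
\tilde\gamma(c_{a,b})&:=c_{b,n}\,c_{a,n-1}\cdots c_{b,2}\,c_{a,1}\cdot c_{a,n+1}\,c_{b,n+2}\cdots c_{a,2n-1}\,c_{b,2n}.
\end{align*}
Both blocks take one letter from each column, using row $a$ in the odd columns and row $b$ in the even ones. They differ by reversal of the first $n$ letters.

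Let $K$ be the submonoid of $X^*$ generated by the blocks. The blocks are pairwise distinct and have the same length, so they generate $K$ freely. Define homomorphisms $\delta\colon K\to X^*$ and $\theta\colon X^*\to K$ by
\[
\delta(\gamma(c)):=c,\qquad \delta(\tilde\gamma(c)):=1,\qquad \theta(c):=\gamma(c)\,\tilde\gamma(c)^{2m-1}\qquad(c\in X).
\]
For $h\ge0$, put
\[
w_h:=\theta^h(c_{1,1}),\qquad L_0:=\{c_{1,1}\},\qquad L_{h+1}:=\{w\in K\mid \delta(w)\in L_h\}.
\]

\begin{lemma}
\label{lem:words}
\emph{(1)} For $h\ge1$, the word $w_h$ is a substitution instance of $\mathbf v_{n,m}^{(h)}$.

\emph{(2)} For $h\ge0$, we have $w_h\in L_h$, while $w_h^2\notin L_h$ and $w_j\notin L_h$ for all $j>h$.
\end{lemma}

\begin{proof}
(1) If $c\in X$ and $d_1,\dots,d_{2n}$ are the successive letters of $\gamma(c)$, then $\theta(c)=\mathbf v_{n,m}^{(1)}(d_1,\dots,d_{2n})$. Hence
\[
\theta^h(c)=\mathbf v_{n,m}^{(1)}\bigl(\theta^{h-1}(d_1),\dots,\theta^{h-1}(d_{2n})\bigr).
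\]
By induction on $h$, the word $\theta^h(c)$ is an instance of $\mathbf v_{n,m}^{(h)}$ for every $c\in X$.

(2) Since $\delta(\theta(u))=u$ for all $u\in X^*$, we have $\theta^h(u)\in L_h$ if and only if $u=c_{1,1}$. Apply this to the words $c_{1,1}$, $c_{1,1}^2$, and $w_{j-h}$.
\end{proof}

For disjoint sets $P,Q\subseteq X$, let $A(P,Q)$ be the set of words that fall into $(PQ)^*$ when all letters outside $P\cup Q$ are deleted. Such alternation conditions suffice to describe $K$.

\begin{lemma}
\label{lem:K}
The language $K$ is the intersection of the languages $A(P,Q)$ over the following pairs $(P,Q)$:
\begin{itemize}
\item[(a)] $(X_i,\,X_j)$, where $i<j$ and $j>n$;
\item[(b)] $(X_{i-1}\cup X_{i+1},\,X_i\cup X_{2n})$, where $1<i<n$;
\item[(c)] $(\{c_{a,i}\},\,\{c_{a,j}\})$, where $1\le a\le 2n$, $j\in\{2n-1,2n\}$, $i<j$, and $j-i$ is even.
\end{itemize}
\end{lemma}

\begin{proof}
After the deletion, a block becomes a word of $PQ$ in case (a), a word of $PQPQ$ in case (b), and a word of $PQ\cup\{1\}$ in case (c). So $K$ is contained in the intersection.

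Conversely, let $w$ be a nonempty word in the intersection. By (a), it has a letter from $X_{2n}$. Write $w=uw'$, where $u$ ends at the first such letter. For each listed pair, the letters of $u$ from $P\cup Q$ alternate between $P$ and $Q$, starting with $P$. We use the three families in turn.

By (a) with $j=2n$, the word $u$ has exactly one letter from each column, and by the rest of (a), its last $n$ letters come from columns $n+1,\dots,2n$ in this order. By (b), for $1<i<n$, its letter from column $i$ stands between those from columns $i-1$ and $i+1$. So the first $n$ columns appear in the order $1,\dots,n$ or in the order $n,\dots,1$. By (c), its letters from odd columns share a row, and so do its letters from even columns.

Thus $u$ is a block. As both $u$ and $uw'$ lie in each of the listed languages $A(P,Q)$, so does $w'$. Induction on length gives $w'\in K$, whence $w\in K$.
\end{proof}

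\section{The semirings $\mathcal T_h$}
\label{sec:semirings}

Let $\F$ be the ai-semiring of all finite nonempty subsets of $X^*$, with union as addition and elementwise concatenation as multiplication. We say that a language $L\subseteq X^*$ \emph{respects} a semiring identity $\mathbf f\approx\mathbf g$ if
\[
\sigma(\mathbf f)\subseteq L\iff\sigma(\mathbf g)\subseteq L
\]
for every substitution $\sigma$ of elements of $\F$ for the variables of the identity.

\begin{lemma}
\label{lem:respect}
The languages $L_0$ and $K$ respect all identities of $\B$.
\end{lemma}

\begin{proof}
Take a monoid homomorphism $\varphi\colon X^*\to B_2^1$ and $r,s\in\{1,2\}$, and let $L$ be the set of words $w$ for which the $(r,s)$-entry of $\varphi(w)$ is 1. The map $U\mapsto\sum_{u\in U}\varphi(u)$ is a semiring homomorphism $\F\to\B$. Since addition in $\B$ is the entrywise product, $U\subseteq L$ if and only if the image of $U$ has $(r,s)$-entry 1. Hence $L$ respects all identities of $\B$.

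We get $L=L_0$ by taking $(r,s)=(1,2)$ and sending $c_{1,1}$ to $E_{12}$ and the other letters to $0$. We get $L=A(P,Q)$ by taking $(r,s)=(1,1)$ and sending $P$ to $E_{12}$, $Q$ to $E_{21}$, and the other letters to $I$. An intersection of languages that respect an identity respects it too, so Lemma~\ref{lem:K} gives the claim for $K$.
\end{proof}

The next proposition is the key step.

\begin{proposition}
\label{prop:key}
If $\mathbf f\approx\mathbf g$ is an identity of $\B$ with fewer than $n/2$ variables, then $L_h$ respects it for every $h\ge0$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:respect} covers $h=0$. Suppose that $L_h$ respects the identity and that $\sigma(\mathbf f)\subseteq L_{h+1}$. By symmetry, it suffices to show that $\sigma(\mathbf g)\subseteq L_{h+1}$. Since $\sigma(\mathbf f)\subseteq K$, Lemma~\ref{lem:respect} already gives $\sigma(\mathbf g)\subseteq K$.

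Say that a variable $z$ of the identity \emph{cuts} column $i$ if some word in $\sigma(z)$ ends with a letter from $X_i$. We claim that $z$ cuts at most one odd column. Expand $\mathbf f$ and $\mathbf g$ into sums of words and select an occurrence of $z$ in one of the summands. Replacing every other occurrence of a variable $y$ in that summand by a word from $\sigma(y)$, we obtain $p,q\in X^*$ with
\[
p\,\sigma(z)\,q\subseteq\sigma(\mathbf f)\cup\sigma(\mathbf g)\subseteq K.
\]
For a nonempty $u\in\sigma(z)$, the last letter of $u$ is followed in $puq$ by exactly $|q|$ letters. All blocks have length $2n$, so the position $t$ of this letter within its block does not depend on $u$. The column of the letter is then $t$ or, if $t\le n$, possibly $n+1-t$. These two numbers have different parity because $n$ is even, and the claim follows.

There are $n/2$ odd numbers $i<n$, so we can fix one such that no variable cuts column $i$. The words that do not end with a letter from $X_i$ form a submonoid $M$ of $X^*$, and $M$ contains $K$ and all the sets $\sigma(z)$. For $w\in M$, define $\bar\delta(w)\in X^*$ by scanning $w$ from left to right and writing down $c_{a,b}$ at each occurrence of a factor of the form $c_{a,i}\,c_{b,i+1}$. No such factor can straddle the boundary between two words of $M$, so $\bar\delta\colon M\to X^*$ is a homomorphism. The block $\gamma(c_{a,b})$ has exactly one such factor, namely $c_{a,i}\,c_{b,i+1}$, and a twisted block has none. Therefore $\bar\delta$ extends $\delta$.

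Put $\tau(z):=\bar\delta(\sigma(z))\in\F$ for each variable $z$. Since $\bar\delta$ is a homomorphism extending $\delta$,
\[
\tau(\mathbf f)=\delta(\sigma(\mathbf f))\quad\text{and}\quad\tau(\mathbf g)=\delta(\sigma(\mathbf g)).
\]
The first set lies in $L_h$, and so the second does by the induction hypothesis. This means that $\sigma(\mathbf g)\subseteq L_{h+1}$.
\end{proof}

For $U,V\in\F$, write $U\sim_h V$ if
\[
pUq\subseteq L_h\iff pVq\subseteq L_h\qquad\text{for all }p,q\in X^*.
\]
This is a congruence on $\F$. Indeed, $p(U\cup W)q\subseteq L_h$ says that both $pUq$ and $pWq$ lie in $L_h$, while $pUWq\subseteq L_h$ says that $pU(wq)\subseteq L_h$ for all $w\in W$; left multiplication is symmetric. The quotient $\mathcal T_h:=\F/{\sim_h}$ is the \emph{syntactic semiring} of $L_h$.

\begin{corollary}
\label{cor:T}
\emph{(1)} The ai-semiring $\mathcal T_h$ satisfies every identity of $\B$ with fewer than $n/2-2$ variables.

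\emph{(2)} With the letters of $X$ regarded as variables, $\mathcal T_h$ violates $w_h\approx w_h^2$, and it violates $w_h\approx w_j$ for every $j>h$.
\end{corollary}

\begin{proof}
(1) Let $\mathbf f\approx\mathbf g$ be such an identity and let $y,y'$ be new variables. By Proposition~\ref{prop:key}, $L_h$ respects $y\,\mathbf f\,y'\approx y\,\mathbf g\,y'$. Substituting arbitrary singletons $\{p\},\{q\}$ for $y,y'$ shows that $\sigma(\mathbf f)\sim_h\sigma(\mathbf g)$ for every substitution $\sigma$.

(2) Send each $c\in X$ to the class of $\{c\}$. By Lemma~\ref{lem:words}(2), the choice $p=q=1$ separates $\{w_h\}$ from $\{w_h^2\}$ and from $\{w_j\}$.
\end{proof}

\section{Proofs of main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\mathcal S$ has an identity basis $\Sigma$ whose members have at most $k$ variables each. Carry out the construction with $n:=2k+6$ and the given $m$. Since $\Sigma$ holds in $\B$, it holds in $\mathcal T_h$ by Corollary~\ref{cor:T}(1). So $\mathcal T_h$ satisfies~\eqref{eq:id}, and by Lemma~\ref{lem:words}(1) it satisfies $w_h\approx w_h^2$. This contradicts Corollary~\ref{cor:T}(2).
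\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infb}]
Suppose that a variety contains $\B$ and is defined by identities with at most $k$ variables each. Take $n:=2k+6$ and $m:=1$. By Corollary~\ref{cor:T}(1), the variety contains every $\mathcal T_h$. By Corollary~\ref{cor:T}(2), the words $w_0,w_1,w_2,\dots$ then represent distinct elements of its free algebra over the finite set $X$. So the variety is not locally finite. The second assertion follows because a finite algebra generates a locally finite variety.
\end{proof}

\begin{remark}
\label{rm:zero}
As in~\cite{GV}, one may add to the signature a constant $0$ that is absorbing for both operations. No word of $L_h$ has $c_{1,1}^2$ as a factor, so the class of $\{c_{1,1}^2\}$ is absorbing in $\mathcal T_h$. Evaluating all variables at $I$ shows that an identity of $\B$ involves $0$ on both sides or on neither, and identities of the first kind hold trivially in $\mathcal T_h$. Thus Corollary~\ref{cor:T} and both proofs above remain valid in the larger signature.
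\end{remark}

\begin{remark}
\label{rm:infinite}
Theorem~\ref{thm:main} is not a special case of Theorem~\ref{thm:infb}. Let $\mathcal N$ consist of an absorbing element $0$ and the nonempty square-free words over three letters. The product of two words is their concatenation if that is square-free and $0$ otherwise, and distinct elements have sum $0$. This ai-semiring is 3-generated, and it is infinite by Thue's classical theorem. It satisfies~\eqref{eq:id} for $m=2$, $h=1$, and all $n$, because both sides contain squares. So does $\B$, by~\cite[Lemma~2.2]{GV}. Hence Theorem~\ref{thm:main} applies to $\B\times\mathcal N$, whose variety is not locally finite.
\end{remark}

The last proof uses only the basic properties of the natural partial order $\le$ of an inverse semigroup~\cite[Section~1.4]{Law99}: it is compatible with multiplication and inversion, and $es\le s$ and $se\le s$ whenever $e$ is idempotent.

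\begin{proof}[Proof of Corollary~\ref{cor:appl}]
(1) Being finite with trivial subgroups, $S$ satisfies $x^\ell\approx x^{\ell+1}$ for some $\ell\ge1$, and hence so does $B_2^1$. In any inverse semigroup with this identity,
\begin{equation}
\label{eq:inf}
\inf\{s,t\}=(st^{-1})^\ell s.
\end{equation}
This formula is~\cite[Lemma~2.1]{Vol21}; here is a verification. The element $e:=(st^{-1})^\ell$ is idempotent, so $es\le s$. Also $e=e^{-1}=(ts^{-1})^\ell=ets^{-1}$, whence $es=et(s^{-1}s)\le t$. Finally, if $r\le s$ and $r\le t$, then $r=(rr^{-1})^\ell r\le es$.

By~\eqref{eq:inf}, one and the same inverse semigroup term expresses $+_{\mathrm{nat}}$ in $S$ and in $B_2^1$. Each semiring identity of $S$ therefore amounts to an inverse semigroup identity of $S$, and so it holds in $\B$. Theorem~\ref{thm:infb} now applies.

(2) For $t\ge2$, padding matrices with zero rows and columns embeds $\B$ into $\mathcal R_t$, so Theorem~\ref{thm:infb} applies again. The semiring $\mathcal R_1$ satisfies $xy\approx x+y$. Together with the ai-semiring axioms, this identity reduces every term to the sum of its variables, and sums of different sets of variables define different functions on $\mathcal R_1$. These finitely many identities thus form a basis for $\mathcal R_1$.
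\end{proof}

\end{document}
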